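\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\td}{{\tilde d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Complete Static $p$-Branes with Arbitrary\\[2mm]
Intersections, Angles and Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\centerline{\bf Abstract}
\vspace{3mm}

We classify the static, spherically symmetric, asymptotically flat brane
solutions of gravity coupled to dilatons and antisymmetric tensor fields in $D$
dimensions. No intersection rule is imposed, the couplings and charge tensors
are arbitrary, and the internal metric need not be diagonal. The solutions are
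in one-to-one correspondence with algebraic data at their inner end. One family
is labelled by the points of a closed cone of Kasner exponents. The other ends
at a pole, whose exponents belong to a finite list. Apart from one extreme
solution, only black branes and bubbles along a direction common to all the
branes have bounded curvature. The known complete solutions for orthogonal
intersections are a special case.

\vspace{8mm}

Brane solutions of supergravity describe the charged black holes of string
theory and the gravitational fields of its extended objects. Their field
equations have many more integration constants than a black hole needs. It is
therefore a basic problem to find the full set of static solutions and to decide
what geometry each of them describes.

Miao and Ohta~\cite{MO}, extending the method of ref.~\cite{O}, solved this
problem in closed form for a large class of intersecting branes. They removed the
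linear relation that is usually imposed on the metric functions, and so unified
two known kinds of non-extreme solutions. Two restrictions remain in their work.
The metric is diagonal, and a $q_A$-brane and a $q_B$-brane must share a number
$\bar q$ of spatial directions for which
\begin{equation}
M_{AB}\equiv \bar q+1-\frac{(q_A+1)(q_B+1)}{D-2}
+\frac12\,\epsilon_A\epsilon_B\,a_A\cdot a_B
\label{rule}
\end{equation}
vanishes. Here $a_A$ is the dilaton coupling, and $\epsilon_A=\pm1$ for electric
and magnetic branes respectively. Under this intersection rule the equations
separate. The general solution and its singularities were studied in
refs.~\cite{BKR,CGO}, and for one brane in refs.~\cite{GLC,MRS}.

When $M_{AB}\neq0$, a diagonal metric leads to equations of Toda
type~\cite{IK,IM}. These have been integrated when $M_{AB}$ comes from the Cartan
matrix of a Lie algebra~\cite{LP,IM,LWWZ}. Non-diagonal metrics can be treated by
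group theory when the theory reduces to a sigma model on a symmetric
space~\cite{BMG,GR,BCPTV}. For general couplings, recent work derives the
thermodynamics of solutions that are assumed to have a regular
horizon~\cite{HL,WL}. We know of no description of the full set of solutions
outside the integrable cases.

In this paper we give such a description, with both restrictions removed. We
show that every solution approaches one of two explicit forms at its inner end.
We determine exactly which constants may appear in these forms, and prove that
each allowed choice belongs to one and only one asymptotically flat solution.
We then find the inner geometry of every non-extreme solution.

The method is to view the radial equations as the motion of a particle, as in
ref.~\cite{FGK}, and to use convexity in place of integrability. The convexity of
the distance between two solutions is borrowed from the theory of harmonic
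maps~\cite{SY,W}, and the rescaling near a pole from celestial
mechanics~\cite{McG}. The potential is a Kempf--Ness function~\cite{KN}, and the
poles turn out to be governed by the critical points studied by Kirwan and
Ness~\cite{Ki,Ne}. All the facts that we need about these critical points are
proved below.

We work with the action
\begin{equation}
I=\frac1{16\pi G_D}\int d^Dx\sqrt{-g}\left[R-\frac12(\partial\phi)^2
-\sum_A\frac{1}{2\,n_A!}\,e^{a_A\cdot\phi}F_{n_A}^2\right],
\label{act}
\end{equation}
where $\phi$ has $l\ge0$ components and the vectors $a_A$ are arbitrary. As in
ref.~\cite{MO}, there are no Chern--Simons terms. The field equations are
\begin{gather}
R_{\mu\nu}=\frac12\partial_\mu\phi\cdot\partial_\nu\phi
+\sum_A\frac{e^{a_A\cdot\phi}}{2\,n_A!}
\Big[n_A(F^2_{n_A})_{\mu\nu}-\frac{n_A-1}{D-2}F^2_{n_A}g_{\mu\nu}\Big],
\nonumber\\
\Box\phi=\sum_A\frac{a_A}{2\,n_A!}e^{a_A\cdot\phi}F^2_{n_A},\qquad
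d\big(e^{a_A\cdot\phi}*F_{n_A}\big)=0,\qquad dF_{n_A}=0 .
\label{fe}
\end{gather}

Our metric is
\begin{equation}
ds^2=-e^{2u}dt^2+G_{\alpha\beta}\,dy^\alpha dy^\beta+N^2d\tau^2
+e^{2b}d\Omega^2_{\td+1},
\label{met}
\end{equation}
with $D=p+\td+3$ and $\td\ge1$. Here $G$ is any positive definite $p\times p$
matrix, and all functions depend only on the radial coordinate $\tau$. We fix
this coordinate by
\begin{equation}
N=e^{\chi+b},\qquad \chi\equiv\sigma+\td b,\qquad
\sigma\equiv u+\tfrac12\ln\det G .
\end{equation}
Asymptotic flatness means that $u\to0$, $G\to1$, $\phi\to0$ and
$N|d\tau|/dr\to1$ as $r=e^b\to\infty$. Then $|d\tau|\simeq dr/r^{\td+1}$, so we
may put infinity at $\tau=0$ and let $\tau$ increase inwards.

The charge of the $q_A$-branes is a constant antisymmetric tensor
$Q_A\in\Lambda^{q_A}\R^p$, with $0\le q_A\le p$. A decomposable tensor describes a
brane along an arbitrary plane, and a general one describes a superposition of
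branes at arbitrary angles. The electric and magnetic backgrounds are
\begin{align}
F_{\tau t\alpha_1\cdots\alpha_{q_A}}&=\sqrt2\,e^{2u-a_A\cdot\phi}\,
G_{\alpha_1\beta_1}\cdots G_{\alpha_{q_A}\beta_{q_A}}
Q_A^{\beta_1\cdots\beta_{q_A}},& n_A&=q_A+2,\nonumber\\
F&=\sqrt2\;{\rm vol}(S^{\td+1})\wedge
\iota_{Q_A}(dy^1\wedge\cdots\wedge dy^p),& n_A&=D-q_A-2 .
\label{forms}
\end{align}
They solve the last two equations in (\ref{fe}). A form may carry both kinds of
charge, and is then counted twice in sums over $A$. There are no cross terms in
its stress tensor, because the magnetic part has at least two legs on the sphere
and the electric part has none. We write $Q=(Q_A)$ and assume $Q\neq0$.

To compute the curvature, write $G=g^Tg$, where $g'=\frac12(g^T)^{-1}G'$,
$g(0)=1$, and a prime means $d/d\tau$. Then $K\equiv g'g^{-1}$ is symmetric. In the
orthonormal frame defined by $g$,
\begin{equation}
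R^t{}_t=-\frac{u''}{N^2},\qquad R_{\alpha\beta}=-\frac{K'_{\alpha\beta}}{N^2},
\qquad R_{ab}=\frac{\td e^{2\chi}-b''}{N^2}\,\delta_{ab},
\label{ricci}
\end{equation}
where $a,b$ label directions on the sphere. The components that mix different
blocks of (\ref{met}) vanish on both sides of the Einstein equations. Define
\begin{equation}
v_A=e^{u-\epsilon_Aa_A\cdot\phi/2}\,gQ_A,\qquad
m(v_A)_{\alpha\beta}=\frac{1}{(q_A-1)!}\,
v_{A\,\alpha\gamma_2\cdots\gamma_{q_A}}v_{A\,\beta\gamma_2\cdots\gamma_{q_A}},
\label{v}
\end{equation}
where $g$ acts on every index and $m=0$ if $q_A=0$. Let $|v_A|^2$ be the sum of
the squares of the independent components, and $|v|^2=\sum_A|v_A|^2$. For both
backgrounds, eqs.~(\ref{fe}) become
\begin{gather}
u''=\sum_A\frac{D-q_A-3}{D-2}|v_A|^2,\qquad
K'=\sum_A\Big[m(v_A)-\frac{q_A+1}{D-2}|v_A|^2\,1\Big],\nonumber\\
\phi''=-\sum_A\epsilon_Aa_A|v_A|^2,\qquad
b''=\td e^{2\chi}-\sum_A\frac{q_A+1}{D-2}|v_A|^2,
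\label{red}
\end{gather}
together with the constraint
\begin{equation}
u'^2+\tr K^2+(\td+1)b'^2+\tfrac12\phi'^2-(\chi'+b')^2
=|v|^2-\td(\td+1)e^{2\chi}.
\label{con}
\end{equation}
Eqs.~(\ref{red}) imply $\chi''=\td^2e^{2\chi}$. Since $\chi\to\infty$ at $\tau=0$,
\begin{equation}
e^{\chi}=\frac{k}{\td\,\sinh k\tau},
\label{chi}
\end{equation}
where $k^2$ is a real constant of either sign, or zero. This determines $b$ and
$N$ in terms of $x\equiv(u,G,\phi)$.

The equations for $x$ have a compact form. Let $\fp$ be the space of triples
$X=(X_0,X_\parallel,X_\phi)$ consisting of a number, a symmetric $p\times p$ matrix
and a vector in $\R^l$. Give it the positive inner product with
\begin{equation}
|X|^2=X_0^2+\tr X_\parallel^2+\frac{\sigma(X)^2}{\td}+\frac12X_\phi^2,\qquad
\sigma(X)\equiv X_0+\tr X_\parallel .
\label{norm}
\end{equation}
The triples $\Gamma=(u,g,\phi)$ form the group $\R\times GL(p)\times\R^l$, and
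eq.~(\ref{v}) defines an action $v=\Gamma Q$ of this group on charges. An element
$X\in\fp$ acts on charges by the symmetric operator
\begin{equation}
(Xv)_A=\big(X_0-\tfrac12\epsilon_Aa_A\cdot X_\phi\big)v_A+X_\parallel v_A ,
\end{equation}
where $X_\parallel$ acts on each index in turn. Define $J(v)\in\fp$ by
\begin{equation}
\la J(v),X\ra=(Xv,v)\qquad\text{for all }X\in\fp .
\end{equation}
Substitution in (\ref{norm}) shows that the three components of $J(v)$ are the
right-hand sides of the first three equations in (\ref{red}). With
$P\equiv(u',K,\phi')$, so that $\Gamma'=P\Gamma$, our system is therefore
\begin{equation}
v'=Pv,\qquad P'=J(v),\qquad v(0)=Q,
\label{sys}
\end{equation}
and the constraint (\ref{con}) is
\begin{equation}
|P|^2-|v|^2=E,\qquad E\equiv\frac{\td+1}{\td}\,k^2 .
\label{en}
\end{equation}
The left-hand side is conserved by (\ref{sys}), so the constraint only fixes
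$k^2$. Thus the solutions with charge $Q$ correspond to arbitrary values of
$P(0)$, which encodes the mass, the tensions and the scalar charges.

The element $\Theta\equiv(1,0,0)$ acts on all charges as the identity, because
every brane extends along time. Hence
\begin{equation}
\la J(v),\Theta\ra=|v|^2,\qquad |J(v)|\ge c\,|v|^2,\qquad
c^{-2}\equiv|\Theta|^2=\frac{\td+1}{\td}.
\label{theta}
\end{equation}
Below, $C$ denotes positive constants whose value may change from line to line.

Let $[0,T)$ be the maximal interval of a solution of (\ref{sys}). We first check
that (\ref{chi}) is finite on $(0,T)$, and also at $T$ if $T<\infty$. This is
clear for $k^2\ge0$. For $k^2<0$, define $U$ by $U'=c^2\la P,\Theta\ra$ and
$U(0)=0$. Eqs.~(\ref{en}) and (\ref{theta}) give
\[
U''=c^2|P|^2-k^2\ge U'^2-k^2 ,
\]
so $Y=e^{-U}$ obeys $Y''\le-|k|^2Y$. By Sturm comparison,
\[
0<Y\le\cos|k|\tau+\frac{Y'(0)}{|k|}\sin|k|\tau
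\qquad\text{for }0\le\tau<\min(T,\pi/|k|).
\]
The right-hand side has a zero strictly before $\pi/|k|$, so $T<\pi/|k|$. The
inner end of the space-time is thus always $\tau=T$.

Next put $\omega=\ln|v|$. From (\ref{sys}), the Cauchy--Schwarz inequality and
(\ref{theta}),
\begin{equation}
\omega''=\frac{|J(v)|^2}{|v|^2}
+2\,\frac{|Pv|^2|v|^2-(Pv,v)^2}{|v|^4}\ \ge\ c^2e^{2\omega}.
\label{om}
\end{equation}
This divides the solutions into two kinds.

Suppose that $\omega'\ge0$ at some point. Beyond it, $\omega'$ is positive and
increasing, and $\omega'^2-c^2e^{2\omega}$ is non-decreasing. If $T$ were infinite,
we would eventually have $\omega'\ge ce^\omega/2$, and $e^{-\omega}$ would reach
zero at finite $\tau$. Hence $T<\infty$. Moreover $|v|\to\infty$ at $T$, since
otherwise $P$ is bounded by (\ref{en}) and the solution continues. We say that
such a solution is of \emph{pole type}.

Suppose instead that $\omega'<0$ everywhere. Then $v$ and $P$ are bounded and
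$T=\infty$. By (\ref{om}), the decreasing function $e^{2\omega}$ is integrable, so
it tends to zero. The quantity $\omega'^2-c^2e^{2\omega}$ is now non-increasing and
has a non-negative limit. Therefore $(e^{-\omega})'\ge c$, and
\begin{equation}
|v|\le\frac{1}{|Q|^{-1}+c\tau},\qquad |P'|\le\frac{C}{(1+\tau)^2}.
\label{decay}
\end{equation}
We say that such a solution is of \emph{Kasner type}.

To construct solutions of both types we use the geometry of the space $\cM$ of
triples $x=(u,G,\phi)$. Write $[\Gamma]=(u,g^Tg,\phi)$, let $o=[1]$, and give $\cM$
the metric in which $|x'|=|P|$. Then $\cM$ is the product of a Euclidean space and
$SL(p)/SO(p)$. It is complete, simply connected and of non-positive curvature, so
its distance $d$ is a convex function on $\cM\times\cM$~\cite{BH}. Right
multiplication of $\Gamma$ is an isometry, and the geodesics are the curves
$s\mapsto[e^{sX}\Gamma]$. In the frame $\Gamma(\tau)$, the covariant acceleration
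of $x$ is $P'$. Eq.~(\ref{sys}) therefore reads
\begin{equation}
\nabla_\tau x'=\nabla V(x),\qquad V([\Gamma])=\tfrac12|\Gamma Q|^2,\qquad x(0)=o .
\label{newton}
\end{equation}
Along a geodesic, $V$ is a sum of exponentials with non-negative coefficients.
Hence $V$ is convex. Also $\ln V$ is a Lipschitz function, since its gradient is
$2J(v)/|v|^2$.

Let $x(\tau)$ solve the differential equation (\ref{newton}), and let $y(\tau)$ be
any smooth curve. Define the defect of $y$ and the distance between the curves by
\[
\cD=|\nabla_\tau y'-\nabla V(y)|,\qquad \delta=d(x,y).
\]
Where $\delta>0$, let $t_x$ and $t_y$ be the unit tangents at the two ends of the
geodesic from $x$ to $y$. The convexity of $d$, and then that of $V$, give
\begin{equation}
\delta''\ge\la\nabla_\tau y',t_y\ra-\la\nabla_\tau x',t_x\ra
\ge\la\nabla V(y),t_y\ra-\la\nabla V(x),t_x\ra-\cD\ge-\cD .
\label{cmp}
\end{equation}
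The zeros of $\delta$ are minima, so $\delta''\ge-\cD$ holds everywhere in the sense
of distributions. In particular, \emph{the distance between two solutions is a
convex function of $\tau$.}

Now let $y$ be given on $[0,T)$, with $T\le\infty$. For each $S<T$, minimize
$\int_0^S(\frac12|x'|^2+V)\,d\tau$ subject to $x(0)=o$ and $x(S)=y(S)$. A minimizer
$x_S$ exists because $\cM$ is complete and $V\ge0$, and it solves (\ref{newton}).
Integrating (\ref{cmp}) we obtain
\begin{equation}
d\big(x_S(\tau),y(\tau)\big)\le d\big(o,y(0)\big)\Big(1-\frac\tau S\Big)
+\int_0^S\frac{\min(\tau,\tau')\,[S-\max(\tau,\tau')]}{S}\,\cD(\tau')\,d\tau' .
\label{green}
\end{equation}
Suppose that the right-hand side is bounded on compact intervals of $\tau$,
uniformly as $S\to T$. On a fixed interval $[0,\tau_1]$, each $x_S$ is a minimizer
with bounded end points, so its action there is bounded. By (\ref{en}), so is its
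initial velocity. A subsequence therefore converges to a solution on $[0,T)$ that
obeys the same bound. We call this the solution \emph{guided by} $y$. The same
construction with $V=0$ produces a geodesic guided by $y$, from any starting
point.

We can now determine all solutions of Kasner type. Define the closed cone
\begin{equation}
\cC=\big\{\xi\in\fp:\ |e^{\tau\xi}Q|\le|Q|\ \text{for all}\ \tau\ge0\big\}.
\label{cone}
\end{equation}
Equivalently, $Q$ has no component along a positive eigenvalue of $\xi$.

Let $x$ be of Kasner type. By (\ref{decay}), its defect for $V=0$ is at most
$C(1+\tau)^{-2}$. The kernel in (\ref{green}) is at most $\min(\tau,\tau')$, and
\[
\int_0^\infty\frac{\min(\tau,\tau')}{(1+\tau')^2}\,d\tau'=\ln(1+\tau).
\]
So $x$ guides a geodesic $[e^{\tau\xi}]$ from $o$, with
\begin{equation}
d\big(x(\tau),[e^{\tau\xi}]\big)\le C\ln(1+\tau).
\label{kas}
\end{equation}
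This $\xi$ is unique, because distinct geodesics from $o$ separate at least
linearly. Since $\ln V$ is Lipschitz and $V(x)$ is bounded, $|e^{\tau\xi}Q|$ grows
at most like a power of $\tau$. Hence $\xi\in\cC$.

Conversely, take any $\xi\in\cC$ and put $y(\tau)=[e^{\tau\xi-\Theta\ln(1+\tau)}]$.
Its acceleration has length $|\Theta|(1+\tau)^{-2}$, and
$|\nabla V(y)|\le C|Q|^2(1+\tau)^{-2}$. So $y$ guides a solution on $[0,\infty)$ that
obeys (\ref{kas}). The distance between two such solutions is convex, vanishes at
$\tau=0$ and is $O(\ln\tau)$. It is therefore zero, and the solution is unique.

We shall also need the limit $P_\infty$ of $P$, which exists by (\ref{decay}). Let
$[e^{(\tau-\tau_1)X}\Gamma(\tau_1)]$ be the geodesic from $x(\tau_1)$ guided by $x$.
By (\ref{green}), its distance from $x(\tau)$ is at most
$C(\tau-\tau_1)/(1+\tau_1)$, so $|X-P(\tau_1)|\le C/(1+\tau_1)$. Its distance from
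$[e^{\tau\xi}]$ is $O(\ln\tau)$. Comparing the growth rates of $u$, $\phi$ and the
eigenvalues of $G$ on the two geodesics shows that $X$ is conjugate to $\xi$ under
$O(p)$. Letting $\tau_1\to\infty$, we find that
\begin{equation}
P_\infty\ \text{is conjugate to}\ \xi,\qquad E=|\xi|^2\ge0 .
\label{conj}
\end{equation}

We turn to the solutions of pole type. Near $T$, introduce
\begin{equation}
\hat v=\frac v{|v|},\qquad \hat P=\frac P{|P|},\qquad ds=|v|\,d\tau,\qquad
h=(\hat P\hat v,\hat v)=\la\hat P,J(\hat v)\ra .
\end{equation}
The ratio $\kappa\equiv|P|/|v|=(1+Ee^{-2\omega})^{1/2}$ tends to 1. Eq.~(\ref{sys})
becomes
\begin{equation}
\frac{d\hat P}{ds}=\frac1\kappa\big(J(\hat v)-h\hat P\big),\qquad
\frac{d\hat v}{ds}=\kappa\big(\hat P\hat v-h\hat v\big),\qquad
\frac{d\omega}{ds}=\kappa h .
\label{flow}
\end{equation}
Since $h$ is bounded and $\omega\to\infty$, we have $s\to\infty$. Set
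\[
\eta^2=|J(\hat v)-h\hat P|^2+|\hat P\hat v-h\hat v|^2 .
\]
For large $s$,
\begin{equation}
\frac{dh}{ds}=\frac1\kappa|J(\hat v)-h\hat P|^2+2\kappa|\hat P\hat v-h\hat v|^2
\ge\frac12\eta^2 .
\label{mono}
\end{equation}
Also $h>0$, because $\omega'>0$. So $h$ increases to a limit $h_*>0$.

The zeros of $\eta$ may be degenerate and need not be isolated, so (\ref{mono})
alone does not give convergence. The key point is that the following one-sided
inequality nevertheless holds:
\begin{equation}
h_*-h\le C\eta^2\qquad\text{for all unit $\hat P,\hat v$ with $h$ sufficiently
close to $h_*$.}
\label{key}
\end{equation}

To prove it, suppose that it fails. There is then a sequence with $h<h_*$,
$h\to h_*$ and $\eta^2/(h_*-h)\to0$. By compactness we may assume that it converges
to a point $(P_*,v_*)$, at which $\eta=0$ and so $P_*v_*=h_*v_*$. For each term of
the sequence, define $Z\in\fp$ as follows. Take $Z_0$ and $Z_\phi$ from $P_*$, and
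obtain $Z_\parallel$ from $\hat P_\parallel$ by replacing each eigenvalue with the
nearest eigenvalue of $P_{*\parallel}$. Far along the sequence, $Z$ is conjugate to
$P_*$ under $O(p)$, commutes with $\hat P$, and is close to $\hat P$.

In particular $|Z|=1$, and $h_*$ is an eigenvalue of $Z$ on the charges, separated
from its other eigenvalues by a fixed gap. Let $v_\perp$ be the part of $\hat v$
orthogonal to this eigenspace. The operator $\hat P-h$ preserves the eigenspace
and has a uniformly bounded inverse on its orthogonal complement. Hence
$|v_\perp|\le C\eta$, and
\begin{equation}
|J(\hat v)|\ge\la J(\hat v),Z\ra=(Z\hat v,\hat v)\ge h_*-C\eta^2 .
\end{equation}
On the other hand $J(\hat v)-h\hat P$ is orthogonal to $\hat P$. Therefore
$|J(\hat v)|^2\le h^2+\eta^2$, and $|J(\hat v)|\le h+\eta^2/2h$. The two bounds give
$h_*-h\le C\eta^2$ along the sequence. This contradiction proves (\ref{key}).

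By (\ref{mono}) and (\ref{key}), $h_*-h$ decays exponentially in $s$. So does
\[
\int_s^{s+1}\eta\,ds\le\Big(\int_s^{s+1}\eta^2ds\Big)^{1/2}
\le\sqrt{2\,(h_*-h(s))}.
\]
By (\ref{flow}), $(\hat P,\hat v)$ then converges exponentially to a point
$(P_*,v_*)$ with $J(v_*)=h_*P_*$ and $P_*v_*=h_*v_*$. Likewise $d\omega/ds$ converges
exponentially to $h_*$. It follows that
\[
\vartheta\equiv T-\tau=\int_s^\infty\frac{ds}{|v|}
\]
equals $1/(h_*|v|)$ up to an exponentially small relative error. Put $w=v_*/h_*$
and $B=P_*/h_*$. We have shown that, for some $0<\gamma<1$,
\begin{equation}
\vartheta\,v=w+O(\vartheta^\gamma),\qquad \vartheta\,P=B+O(\vartheta^\gamma),
\qquad Bw=w,\qquad J(w)=B .
\label{lead}
\end{equation}

To recover the metric we use Levinson's theorem~\cite{Ea}. It states that if $L$
is a constant real symmetric matrix and $\int^\infty|R(z)|\,dz<\infty$, then
$dg/dz=(L+R)g$ has a fundamental matrix of the form $(1+o(1))e^{zL}$. We apply it
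to $g'=Kg$ with $z=-\ln\vartheta$, and integrate $u'$ and $\phi'$ directly. This
gives $\Gamma=(1+o(1))\vartheta^{-B}\Gamma_*$ for a constant $\Gamma_*$, and hence
\begin{equation}
d\big(x(\tau),[(T-\tau)^{-B}\Gamma_*]\big)\to0\qquad(\tau\to T).
\label{pole}
\end{equation}
By (\ref{lead}), $\vartheta^{1-B}\Gamma_*Q\to w$. This means that
\begin{equation}
\Gamma_*Q=w+w_-,\qquad Bw=w\neq0,\qquad J(w)=B,
\label{bal}
\end{equation}
where $w_-$ is a sum of eigenvectors of $B$ with eigenvalues less than 1. We call
a geodesic $z\mapsto[e^{zB}\Gamma_*]$ \emph{balanced} if it satisfies the algebraic
conditions (\ref{bal}).

Conversely, take any $T>0$ and any balanced geodesic, and put
$y(\tau)=[\vartheta^{-B}\Gamma_*]$. Its acceleration is $B/\vartheta^2$. For some
$0<\gamma<1$,
\[
\nabla V(y)=\vartheta^{-2}J\big(w+O(\vartheta^\gamma)\big)
=\vartheta^{-2}B+O(\vartheta^{\gamma-2}),
\]
so its defect is $O(\vartheta^{\gamma-2})$. The kernel in (\ref{green}) is at most
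$\min(\vartheta,T-\tau')$. The right-hand side of (\ref{green}) is therefore at most
\begin{equation}
d\big(o,y(0)\big)\frac\vartheta T
+C\int_0^T\min(\vartheta,\vartheta')\,\vartheta'^{\,\gamma-2}d\vartheta'
=O(\vartheta^\gamma).
\end{equation}
Hence $y$ guides a solution that obeys (\ref{pole}). This solution ends exactly at
$T$, because $B\neq0$. The distance between two such solutions is convex and
vanishes at both $0$ and $T$, so the solution is unique.

Only finitely many exponents $B$ can occur. To see this, rotate the frame so that
$B_\parallel$ is diagonal. To a $q_A$-brane along a set $I$ of coordinate
directions, assign the diagonal element $\ell_{A,I}\in\fp$ defined by
\begin{equation}
\la\ell_{A,I},X\ra=X_0+\sum_{\alpha\in I}(X_\parallel)_{\alpha\alpha}
-\tfrac12\epsilon_Aa_A\cdot X_\phi .
\label{weight}
\end{equation}
The inner product of two such elements is the number $M_{AB}$ of
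eq.~(\ref{rule}), with $\bar q$ the number of shared directions. Taking the
diagonal part of (\ref{bal}) gives
\[
B=\sum_{A,I}w_{A,I}^2\,\ell_{A,I},\qquad
\la\ell_{A,I},B\ra=1\ \text{ whenever }w_{A,I}\ne0,\qquad |B|^2=|w|^2 .
\]
Thus $B/|B|^2$ is the point nearest to the origin in the convex hull of those
$\ell_{A,I}$ for which $w_{A,I}\neq0$. There are finitely many such hulls. This is
the same finite set that labels the critical points in refs.~\cite{Ki,Ne}.

Collecting these facts, we arrive at our main result.

\medskip\noindent
\emph{For any $D$, $p$, couplings $a_A$ and charges $Q\ne0$, the asymptotically flat
solutions of the form (\ref{met}), (\ref{forms}) are in one-to-one correspondence
with the following data.}

\smallskip\noindent
\emph{Kasner type: a point $\xi$ of the cone (\ref{cone}). The solution exists for
all $\tau>0$ and is characterized by (\ref{kas}).}

\smallskip\noindent
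\emph{Pole type: a number $T>0$ and a balanced geodesic (\ref{bal}), two geodesics
being identified if their distance tends to zero as $z\to\infty$. The solution
exists for $0<\tau<T$ and is characterized by (\ref{pole}). Up to rotations, $B$
lies in a finite list that depends only on $D$, $p$, the $q_A$ and the
$\epsilon_Aa_A$.}

\smallskip\noindent
\emph{All solutions with $k^2<0$ are of pole type. There is exactly one solution of
Kasner type with $k=0$, the extreme solution $\xi=0$.}
\medskip

Both families have the full number $1+l+p(p+1)/2$ of parameters. The cone $\cC$
contains a neighbourhood of $-\Theta$, and the pole type contains the open set of
all $P(0)$ with $(P(0)Q,Q)>0$.

It remains to find the geometry at the inner end. For a static metric,
$R_{\mu\nu\rho\lambda}R^{\mu\nu\rho\lambda}$ is a sum of squares of frame components,
so it diverges if any one of them does. Let $c_i(\tau)$ run over $u'$, the $p$
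eigenvalues of $K$, and $\td+1$ copies of $b'$. By the Gauss equation, the
sectional curvature of the plane of two of these directions is
\begin{equation}
-\frac{c_ic_j}{N^2}\quad(i\neq j),
\label{gauss}
\end{equation}
with the extra term $e^{2\chi}/N^2$ if both lie on the sphere. We call a singularity
naked if $\int Ne^{-u}d\tau$ converges there, so that light leaves it in a finite
time $t$.

For a solution of pole type, $\chi$ is finite at $T$. Eqs.~(\ref{red}) and
(\ref{lead}) give $u'\simeq B_0/\vartheta$ and $b'\simeq-B_b/\vartheta$, where
\begin{equation}
B_0=\sum_A\frac{D-q_A-3}{D-2}|w_A|^2>0,\qquad
B_b=\sum_A\frac{q_A+1}{D-2}|w_A|^2>0 .
\end{equation}
Hence $e^u\sim\vartheta^{-B_0}$ and $e^b\sim N\sim\vartheta^{B_b}$. The end lies at a
finite proper distance $\rho\sim\vartheta N$. The curvature $-u'b'/N^2$ grows like
$\rho^{-2}$, and the singularity is naked.

For a solution of Kasner type with $\xi\ne0$, we take $k>0$. Then $\chi'\to-k$,
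while $v$ and $e^\chi$ tend to zero. By (\ref{conj}), the limits $\bar c_i$ of the
$c_i$ are $\xi_0$, the eigenvalues of $\xi_\parallel$, and
$\bar c_b=-(k+\sigma(\xi))/\td$. Moreover
\[
(\ln N)'\to-\lambda,\qquad \lambda=\frac{(\td+1)k+\sigma(\xi)}{\td}.
\]
Eqs.~(\ref{norm}), (\ref{en}) and (\ref{conj}) give $\sigma(\xi)^2\le(\td+1)k^2$, so
$\lambda>0$. The end therefore lies at the finite distance $\rho\simeq N/\lambda$.
The gauge condition and (\ref{con}) yield the Kasner relations
\begin{equation}
\sum_i\bar c_i=-\lambda,\qquad \sum_i\bar c_i^{\,2}+\tfrac12\xi_\phi^2=\lambda^2 .
\label{kr}
\end{equation}

If two of the $\bar c_i$ are non-zero, (\ref{gauss}) grows like $\rho^{-2}$. In that
case $|\xi_0|<\lambda$, so the singularity is naked. Otherwise one $\bar c_i$ equals
$-\lambda$, the rest vanish, and $\xi_\phi=0$. The non-zero one cannot be $\bar c_b$,
which occurs at least twice. So $\lambda=k$, and only two possibilities are left:
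\begin{equation}
\xi=-k\Theta\qquad\text{or}\qquad \xi=(0,-k\,nn^T,0),
\label{two}
\end{equation}
where $n\in\R^p$ is a unit vector. Both belong to $\cC$.

In the second case, suppose that $n\wedge Q_A\ne0$ for some $A$. Then $e^{\tau\xi}Q$
has a non-zero limit. By (\ref{kas}) and the Lipschitz property of $\ln V$, the
norm $|v|$ decays at most like a power of $\tau$. Since $N=e^{-k\tau+o(\tau)}$,
eqs.~(\ref{ricci}) and (\ref{red}) show that $R^t{}_t$ diverges. This singularity is
also naked, because $\xi_0=0$.

Suppose instead that $n\wedge Q_A=0$ for all $A$, so that every brane extends along
$n$. Take $n$ along $y^1$. The reflection of $y^1$ sends $Q$ to $-Q$, and preserves
$V$, $o$ and $\xi$. By uniqueness it preserves the solution, so $G_{1\alpha}=0$ for
$\alpha>1$. We may then restrict $\cM$ to such matrices.

In this case, and in the first case of (\ref{two}), $e^{\tau\xi}$ is a translation
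along a Euclidean factor and multiplies $V$ by $e^{-2k\tau}$. Writing
$x=e^{\tau\xi}\tilde x$, we get
\begin{equation}
\nabla_\tau\tilde x'=e^{-2k\tau}\,\nabla V(\tilde x).
\label{tilde}
\end{equation}
The geodesic $[e^{\tau\xi}]$ now has defect $O(e^{-2k\tau})$. It guides a solution at
bounded distance, which is $x$ by uniqueness. So $\tilde x$ is bounded. This implies
$\la P_\infty,\xi\ra=|\xi|^2$, and then $P_\infty=\xi$ by (\ref{conj}). Integrating
(\ref{tilde}) from infinity gives $|\tilde x'|\le Ce^{-2k\tau}$.

Regard $\tilde x$ as a rotationally symmetric function on a flat two-dimensional
disc with radial coordinate $e^{-k\tau}$. The last bound shows that it is $C^1$ at
the centre. In coordinates on $\cM$, eq.~(\ref{tilde}) says that $\Delta\tilde x$ is a
smooth function of $\tilde x$ and its first derivatives, and this holds weakly
across the centre. By elliptic regularity $\tilde x$ is smooth on the disc. It is
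therefore a smooth function, up to $f=0$, of
\begin{equation}
f\equiv e^{-2k\tau}=1-\frac\mu{r^{\td}},\qquad \mu\equiv\frac{2k}{\td},
\end{equation}
where the second equality defines a new radial coordinate $r$. For $\xi=-k\Theta$
the metric becomes
\begin{equation}
ds^2=-fe^{2\tilde u}dt^2+\tilde G_{\alpha\beta}\,dy^\alpha dy^\beta
+e^{-2\tilde\sigma/\td}\big(f^{-1}dr^2+r^2d\Omega^2_{\td+1}\big).
\label{black}
\end{equation}
This has a regular non-degenerate horizon, on which the fields (\ref{forms}) are
also regular. In the other case, $f$ multiplies $(dy^1)^2$ instead of $dt^2$. The
curvature is again bounded, and the space closes off smoothly when $y^1$ is a
circle of the appropriate length. We have proved the following.

\medskip\noindent
\emph{Apart from the extreme solution, every solution ends at a naked curvature
singularity, with two exceptions. For each $\mu>0$ there is exactly one black brane.
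For each $\mu>0$ and each direction $\pm n$ with $n\wedge Q_A=0$ for all $A$, there is
exactly one bubble.}
\medskip

For diagonal metrics, the uniqueness of the black brane is the hypothesis put
forward in ref.~\cite{IM}. Here the black branes form a single ray of the cone
$\cC$. Explicit bubbles of the second kind include the topological stars of
ref.~\cite{BaH}.

The result takes an elementary form for the diagonal ansatz of ref.~\cite{MO}, in
which each $Q_A$ has a single non-zero component. Let $\ell_A$ be the corresponding
element (\ref{weight}). With $G=\mathop{\rm diag}(e^{2u_\alpha})$, the vector
$x=(u,u_\alpha,\phi)$ lies in a Euclidean space of dimension $p+l+1$ and obeys
\begin{equation}
x''=\sum_AQ_A^2\,\ell_A\,e^{2\la\ell_A,x\ra}.
\end{equation}
All the arguments above apply to this space in place of $\cM$. The $\ell_A$ need not
be linearly independent. The solutions of Kasner type correspond to the points of
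the polyhedral cone $\la\ell_A,\xi\ra\le0$.

The solutions of pole type are classified by faces of the polytope
$\Pi=\mathop{\rm conv}\{\ell_A\}$, where $\Pi$ itself counts as a face. For a face $F$,
let $\beta$ be the point of its affine hull nearest to the origin. Call $F$
\emph{admissible} if
\begin{equation}
\beta\ \text{is in the relative interior of}\ F,\qquad
\la\ell_A,\beta\ra<|\beta|^2\ \text{ for all }\ell_A\notin F .
\label{adm}
\end{equation}
Condition (\ref{bal}) says that $B=\beta/|\beta|^2$ for an admissible face, and that
$x_*=[\Gamma_*]$ satisfies
\begin{equation}
\sum_{\ell_A\in F}Q_A^2\,\ell_A\,e^{2\la\ell_A,x_*\ra}=B .
\label{diagbal}
\end{equation}
For an admissible face we can write $B=\sum_{\ell_A\in F}t_A\ell_A$ with all $t_A>0$.
Then (\ref{diagbal}) is the condition for a critical point of
\[
\sum_{\ell_A\in F}\Big(\tfrac12Q_A^2e^{2\la\ell_A,x_*\ra}-t_A\la\ell_A,x_*\ra\Big).
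\]
On the linear span of $F$, this function is strictly convex and tends to infinity
in every direction. So (\ref{diagbal}) fixes the component of $x_*$ in that span, and
the orthogonal component is free. Thus each admissible face gives exactly one
family of solutions,
\begin{equation}
x=-\frac{\beta}{|\beta|^2}\ln(T-\tau)+x_*+O\big((T-\tau)^\gamma\big),
\end{equation}
with $p+l+1-\dim F$ free parameters, including $T$.

Under the intersection rule, the $\ell_A$ are mutually orthogonal. Every face is
then admissible, with $B=\sum_{\ell_A\in F}\ell_A/M_{AA}$. In the solutions of
ref.~\cite{MO}, these poles are the simultaneous zeros of the functions $H_A$ with
$\ell_A\in F$. The parameters $\mu$ and $\nu$ of that paper give
$k^2=\td^2\mu^2(2\nu-1)/4$, so its range $\nu>1/2$ lies within $k^2>0$.

Without the rule, some faces can drop out. For two branes with $\ell_1\ne\ell_2$,
eq.~(\ref{adm}) shows that a pole dominated by brane $A$ alone occurs if and only
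if $M_{12}<M_{AA}$. A pole to which both contribute occurs if and only if
$M_{12}<\min(M_{11},M_{22})$, and it has
\begin{equation}
B=\frac{(M_{22}-M_{12})\,\ell_1+(M_{11}-M_{12})\,\ell_2}{M_{11}M_{22}-M_{12}^2}.
\end{equation}

As an example with a non-diagonal metric, consider M2-branes in $D=11$ with an
arbitrary $Q\in\Lambda^2\R^p$. Here $F\wedge F=0$, so the Chern--Simons term plays no
role. A rotation brings $w$ to the form $\sum_iw_i\,e_{2i-1}\wedge e_{2i}$, for which
$J(w)=\sum_iw_i^2\ell_i$ and $\la\ell_i,\ell_{i'}\ra=2\delta_{ii'}$. Condition
(\ref{bal}) forces $w_i^2=1/2$ for each of the $j$ non-zero terms. Since $w$ is a
limit of transforms of $Q$, we have $2j\le\mathop{\rm rank}Q$. Every such $j\geq1$
occurs, as one sees by choosing $\Gamma_*Q$ in this normal form with all its non-zero
coefficients equal to $1/\sqrt2$. So, whatever the angles and the off-diagonal
tensions, every pole has $e^{2u}\sim\vartheta^{-2j/3}$ and
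$e^{2b}\sim\vartheta^{j/3}$ for one of these $j$.

In summary, we have classified the static asymptotically flat branes of the action
(\ref{act}) with no intersection rule and no restriction on the internal metric.
In place of a closed formula, each solution is specified by explicit data at its
inner end and obtained as a limit of minimizers, with the error bound
(\ref{green}). We have not analysed the inner geometry of the one extreme solution.
Boosts, Kaluza--Klein monopoles and non-vanishing Chern--Simons couplings lie
outside our ansatz, and it would be interesting to see how much of the convexity
argument survives when they are included.

\begin{thebibliography}{99}
\bibitem{MO} Y.-G. Miao and N. Ohta, \emph{Complete intersecting non-extreme
$p$-branes}, hep-th/0404082.
\bibitem{O} N. Ohta, \emph{Intersection rules for non-extreme $p$-branes},
Phys. Lett. B {\bf 403} (1997) 218.
\bibitem{BKR} K.A. Bronnikov, U. Kasper and M. Rainer, \emph{Intersecting electric
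and magnetic $p$-branes: spherically symmetric solutions}, gr-qc/9708058.
\bibitem{CGO} C.-M. Chen, D.V. Gal'tsov and N. Ohta, \emph{Intersecting non-extreme
$p$-branes and linear dilaton background}, hep-th/0506216.
\bibitem{GLC} D.V. Gal'tsov, J.P.S. Lemos and G. Cl\'ement, \emph{Supergravity
$p$-branes revisited: extra parameters, uniqueness, and topological censorship},
hep-th/0403112.
\bibitem{MRS} J. Mourad, S. Raucci and A. Sagnotti, \emph{Brane-like solutions and
other non-supersymmetric vacua}, arXiv:2406.14926.
\bibitem{IK} V.D. Ivashchuk and S.-W. Kim, \emph{Solutions with intersecting
$p$-branes related to Toda chains}, hep-th/9907019.
\bibitem{IM} V.D. Ivashchuk and V.N. Melnikov, \emph{Toda $p$-brane black holes and
polynomials related to Lie algebras}, math-ph/0002048.
\bibitem{LP} H. L\"u and C.N. Pope, \emph{$SL(N+1,R)$ Toda solitons in
supergravities}, Int. J. Mod. Phys. A {\bf 12} (1997) 2061.
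\bibitem{LWWZ} H. L\"u, P.-Y. Wu, Z.-H. Wu and W. Zhao, \emph{Exact Toda black holes
of rank-2 Lie groups}, arXiv:2604.14288.
\bibitem{BMG} P. Breitenlohner, D. Maison and G.W. Gibbons, Commun. Math. Phys.
{\bf 120} (1988) 295.
\bibitem{GR} D.V. Gal'tsov and O.A. Rytchkov, \emph{Generating branes via
sigma-models}, hep-th/9801160.
\bibitem{BCPTV} E. Bergshoeff, W. Chemissany, A. Ploegh, M. Trigiante and
T. Van Riet, \emph{Generating geodesic flows and supergravity solutions},
arXiv:0806.2310.
\bibitem{HL} B.-Y. Han and H. L\"u, \emph{Black $p$-brane thermodynamics without
constructing solutions}, arXiv:2606.18344.
\bibitem{WL} P.-Y. Wu and H. L\"u, \emph{A new approach to black hole thermodynamics
in general EMD-like theories}, arXiv:2609.38311.
\bibitem{FGK} S. Ferrara, G.W. Gibbons and R. Kallosh, \emph{Black holes and critical
points in moduli space}, hep-th/9702103.
\bibitem{SY} R. Schoen and S.-T. Yau, Topology {\bf 18} (1979) 361.
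\bibitem{W} G. Weinstein, \emph{On the Dirichlet problem for harmonic maps with
prescribed singularities}, Duke Math. J. {\bf 77} (1995) 135.
\bibitem{McG} R. McGehee, Invent. Math. {\bf 27} (1974) 191.
\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation
spaces}, Lecture Notes in Math. {\bf 732} (1979) 233.
\bibitem{Ki} F. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic
Geometry} (Princeton University Press, 1984).
\bibitem{Ne} L. Ness, Amer. J. Math. {\bf 106} (1984) 1281.
\bibitem{BH} M.R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive
Curvature} (Springer, 1999), Chapters II.2 and II.10.
\bibitem{Ea} M.S.P. Eastham, \emph{The Asymptotic Solution of Linear Differential
Systems} (Clarendon Press, 1989), Chapter 1.
\bibitem{BaH} I. Bah and P. Heidmann, \emph{Topological stars and black holes},
Phys. Rev. Lett. {\bf 126} (2021) 151101.
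\end{thebibliography}

\end{document}
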